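\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\tilt}{tilt}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
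\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}

\title[Silting complexes for centralizer algebras]
{Silting complexes for the Auslander algebra of $K[x]/(x^n)$
and for centralizer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the endomorphism algebra of a finite-dimensional nilpotent
$K[x]$-module with $r$ different Jordan block sizes. We identify the poset of
all silting complexes for $\Gamma$ with an explicit poset of pairs, each
consisting of a weakly decreasing sequence of $r$ integers and a braid on $r$
strands. We deduce classifications of the tilting complexes and tilting modules
for $\Gamma$. For the Auslander algebra of $K[x]/(x^n)$ we also determine all
admissible subcategories and full exceptional sequences of the derived category.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the silting theory of the algebras
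\[
 \Gamma_\lambda:=\End_{K[x]}\Big(\bigoplus_{j=1}^r
 K[x]/(x^{\lambda_1+\dots+\lambda_j})\Big),
\]
where $K$ is any field and $\lambda=(\lambda_1,\dots,\lambda_r)$ is a composition
of $n$. For $\lambda=(1,\dots,1)$ this is the Auslander algebra $\Lambda_n$ of
$K[x]/(x^n)$. The centralizer of any square matrix is Morita equivalent, as a
ring, to a product of such algebras over finite extensions of $K$.

\medskip

The classical tilting modules for $\Lambda_n$ correspond to permutations, by work
of Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} and of Iyama and Zhang
\cite{IZ}. Geuenich \cite{Ge} identified the poset of all tilting modules with an
interval in the braid group $\Bcal_n$. Sauter \cite{Sa} then parameterized the
tilting complexes for $\Lambda_n$ by $\Z\times\Bcal_n$.

For general $\lambda$, Li and Xi \cite{LX} decided when two centralizer algebras
are derived equivalent. Hu, Liu and Zhao \cite{HLZ} determined their support
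$\tau$-tilting posets, and Hu, Ma, Zhang and Zhao \cite{HMZZ} classified their
tilting modules of projective dimension at most one.

\medskip

We classify all silting complexes for every $\lambda$, together with their order.
Let $\Xcal_r$ be the set of pairs $(k,y)$ with $k=(k_1\geq\dots\geq k_r)\in\Z^r$
and $y\in\Bcal_r$. For an interval $J\subseteq\{1,\dots,r\}$ let $\Bcal_J^+$ be
the monoid of positive braids on the strands in $J$, and let $w_J$ be its half
twist. The \emph{blocks} of $k$ are the maximal intervals on which $k$ is
constant, and $w_k$ is the product of their half twists. If $k\leq l$
componentwise, we put $J_t:=\{j\mid k_j\leq t\leq l_j\}$ for $t\in\Z$ and
\[
 \Wcal(k,l):=w_l\cdots
 \big(w_{J_1}^{-1}\Bcal_{J_1}^+\big)
 \big(w_{J_0}^{-1}\Bcal_{J_0}^+\big)
 \big(w_{J_{-1}}^{-1}\Bcal_{J_{-1}}^+\big)\cdots\ \subseteq\ \Bcal_r .
\]
Almost all factors are trivial. Now define
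\[
 (k,y)\preceq(l,z)\quad:\Leftrightarrow\quad
 k\leq l\ \text{ and }\ zy^{-1}\in\Wcal(k,l).
\]

\begin{theorem*}[Theorem~\ref{thm:main}]
The algebra $\Gamma_\lambda$ is silting-discrete, and there is an explicit poset
isomorphism
\[
 (\Xcal_r,\preceq)\longrightarrow(\silt\Gamma_\lambda)^{\op},
 \qquad (k,y)\longmapsto M(k,y).
\]
\end{theorem*}

In particular, the poset depends only on $r$. For example, if $r=2$ and $s$
generates $\Bcal_2$, the two-term silting complexes form the hexagon with sides
\[
\begin{array}{l}
 ((0,0),1)\to((0,0),s)\to((1,0),1)\to((1,1),1),\\[2pt]
 ((0,0),1)\to((1,0),s^{-1})\to((1,1),s^{-1})\to((1,1),1).
\end{array}
\]

The theorems of Sauter and Geuenich concern the part of $\Xcal_n$ where $k$ is
constant. Both extend to every $\lambda$. We write $w_+$ for the half twist on
all strands.

\begin{theorem*}[Corollary~\ref{cor:tilting}, Theorem~\ref{thm:modules}]
The basic tilting complexes for $\Gamma_\lambda$ are in bijection with
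$\Z\times\Bcal_r$. The poset of basic tilting modules is anti-isomorphic to the
interval $[1,w_+^2]_L$ in $\Bcal_r$.
\end{theorem*}

We also prove that the indecomposable summands of tilting modules are counted by
the binomial Eulerian numbers (Theorem~\ref{thm:count}). For $\Lambda_n$ this was
suggested by computations in \cite[Remark~8.12]{Ge}.

\medskip

Hille and Ploog \cite{HP} classified the full exceptional sequences of
$\Lambda_n$-modules. Our last result treats the whole derived category.

\begin{theorem*}[Theorems~\ref{thm:admissible} and~\ref{thm:exceptional}]
Every admissible subcategory of $\Dcal^b(\operatorname{mod}\Lambda_n)$ is
generated by an exceptional sequence. The braid group $\Bcal_n$ acts simply
transitively by mutation on the full exceptional sequences, taken up to shifts of
their members.
\end{theorem*}

For general finite-dimensional algebras there can be phantom subcategories
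\cite{Ka}, and transitivity can fail \cite{CHS}.

\section{Notation and terminology}

Modules are finite-dimensional right modules. For an algebra $\Gamma$ we write
$\Dcal(\Gamma)=\Dcal^b(\operatorname{mod}\Gamma)$ and
$\Kcal(\Gamma)=\Kcal^b(\operatorname{proj}\Gamma)$, and $D=\Hom_K(-,K)$.
For an object $X$, let $\susp(X)$ be the smallest full subcategory that contains
$X$ and is closed under $[1]$, extensions and direct summands. For arbitrary
objects we write $X\geq Y$ if $\Hom(X,Y[q])=0$ for all $q>0$.

Intervals of integers are written $[a,b]$, and they are empty if $a>b$. For sets
of integers, $A<B<C$ means that each element of an earlier set is smaller than
each element of a later one.

The generators of a braid group are $s_1,s_2,\dots$, and $\Bcal_r^+$ is the monoid
they generate. Braids are read from left to right. They act from the right on
positions, on sets of positions and on compositions. We write $y\leq_L z$ if
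$zy^{-1}\in\Bcal_r^+$. For standard facts on positive braids see
\cite[Chapter~6]{KT} and \cite{EM}.

\section{Background on silting theory}

An object $M\in\Kcal(\Gamma)$ is \emph{presilting} if $M\geq M$, and
\emph{silting} if also $\thick(M)=\Kcal(\Gamma)$. It is \emph{tilting} if in
addition $\Hom(M,M[q])=0$ for $q<0$. A \emph{tilting module} is a module
isomorphic in $\Dcal(\Gamma)$ to a tilting complex. The isomorphism classes of
basic silting complexes form a poset $\silt\Gamma$ under $\geq$, and
$\tilt\Gamma$ denotes the subposet of tilting modules.

\begin{theorem}[{\cite[\S~2]{AI}}]\label{thm:AI}
Let $M$ be a basic silting complex.
\begin{enumerate}
\item We have $\susp(M)=\{X\mid M\geq X\}$. If $M\geq X$ and $X\geq M$, then
$X\in\add(M)$. The indecomposable summands of $M$ give a basis of the
Grothendieck group of $\thick(M)$.
\item Let $M=X\oplus W$, and let $X\to W'\to Y\to X[1]$ be a triangle whose first
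map is a minimal left $\add(W)$-approximation. Then the \emph{left mutation}
$Y\oplus W$ is silting. The left mutations at indecomposable $X$, called
\emph{irreducible}, are exactly the elements covered by $M$.
\item If $M>N$ in $\silt\Gamma$, then $M'\geq N$ for some irreducible left
mutation $M'$ of $M$.
\end{enumerate}
\end{theorem}

By (1), $M\geq N\geq X$ implies $M\geq X$ whenever $M$ and $N$ are silting.

We will recognize mutations as follows. Suppose that $X\oplus W$ and $Y\oplus W$
are basic silting complexes with $X,Y$ indecomposable, and that there is a
triangle $X\to W'\to Y\to X[1]$ with $W'\in\add(W)$. Its first map is a left
approximation because $\Hom(Y,W[1])=0$. So $Y\oplus W$ is the left mutation of
$X\oplus W$ at $X$.

\begin{theorem}[{\cite[Theorem~6.5]{DIJ}}]\label{thm:DIJ}
For fixed $M\in\silt\Gamma$, an element $N\in\silt\Gamma$ with
$M\geq N\geq M[1]$ is determined by its class in $K_0(\Kcal(\Gamma))$.
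\end{theorem}

The algebra $\Gamma$ is \emph{silting-discrete} if all intervals in $\silt\Gamma$
are finite.

\begin{theorem}[{\cite[Theorems~2.4 and~2.15]{AM}}]\label{thm:AM}
Suppose that $\{N\in\silt\Gamma\mid M\geq N\geq M[1]\}$ is finite for every $M$
obtained from $\Gamma$ by iterated irreducible left mutation. Then $\Gamma$ is
silting-discrete. Over a silting-discrete algebra, every presilting complex is a
direct summand of a silting complex.
\end{theorem}

The following observation is standard.

\begin{lemma}\label{lem:top}
Let $M=X\oplus W$ be basic silting with $X$ indecomposable, and let $M\geq Z$.
The left mutation $M'$ of $M$ at $X$ satisfies $M'\geq Z$ if and only if the
simple $\End(M)$-module belonging to $X$ is not a quotient of $\Hom(M,Z)$.
\end{lemma}

\begin{proof}
Apply $\Hom(-,Z)$ to $X\to W'\to Y\to X[1]$. This gives $\Hom(Y,Z[q])=0$ for
$q\geq2$, and it identifies $\Hom(Y,Z[1])$ with $\Hom(X,Z)$ modulo the maps
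factoring through $\add(W)$. That space is the largest quotient module of
$\Hom(M,Z)$ on which the idempotent of $W$ acts as zero.
\end{proof}

\section{The Auslander algebra}

Let $\Lambda=\Lambda_n$. Its quiver has vertices $1,\dots,n$ and arrows
$\alpha_i\colon i\to i+1$ and $\beta_{i+1}\colon i+1\to i$. The relations are
$\alpha_1\beta_2=0$ and $\alpha_i\beta_{i+1}=\beta_i\alpha_{i-1}$ for $1<i<n$.
It has finite global dimension. Put $P_i=e_i\Lambda$, with $e_0=0$, and
$I_i=\Lambda(1-e_i)\Lambda$ for $1\leq i<n$.

\begin{theorem}[{\cite{IZ}, \cite[Proposition~6.3, Lemmata~7.2 and~8.2]{Ge}}]
\label{thm:Ge}
\leavevmode
\begin{enumerate}
\item The rule $s_i\mapsto I_i$ defines a homomorphism $g\mapsto T_g$ from
$\Bcal_n$ to the derived Picard group of $\Lambda$.
\item $T_{w_+^2}\cong D(\Lambda)$ as right modules.
\item The simple left module $\Lambda/I_i$ has the projective resolution
\[
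 0\to\Lambda e_i\to\Lambda e_{i-1}\oplus\Lambda e_{i+1}\to\Lambda e_i
\]
with maps given by $(\beta_i,\alpha_i)$ and $(\alpha_{i-1},-\beta_{i+1})$.
\end{enumerate}
\end{theorem}

In \cite{Ge} the field is algebraically closed. The statements descend to any
field. Indeed, (1) and (3) assert that certain canonical maps, which commute with
field extension, are quasi-isomorphisms, and (2) descends by the
Noether--Deuring theorem.

We write $X\cdot g:=X\Lotimes_\Lambda T_g$. This is a right action of $\Bcal_n$ by
autoequivalences of $\Dcal(\Lambda)$, up to isomorphism.

\medskip

Let $V_d$ be the kernel of $x^d$ on $K[x]/(x^n)$. For $A\subseteq[1,n]$ define a
module $U_A$ by $U_Ae_i=V_{|A\cap[1,i]|}$, where each $\alpha_i$ acts by inclusion
and each $\beta_i$ by multiplication with $x$. These are the submodules of $P_n$,
which also appear in \cite{BHRR}. We have $U_{[1,j]}\cong P_j$. The class of $U_A$
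in $K_0(\Lambda)$ is $\sum_{a\in A}\varepsilon_a$, where the
$\varepsilon_a:=[U_{\{a\}}]$ form a basis.

\begin{lemma}\label{lem:triangles}
For possibly empty sets $A<B<C$ there are triangles
\begin{gather}
 U_{A\cup B}\to U_A\oplus U_{A\cup B\cup C}\to U_{A\cup C}\to\cdot\,,
 \label{eq:tri1}\\
 U_{B\cup C}\to U_A[1]\oplus U_C\to U_{A\cup B}[1]\to\cdot\,.
 \label{eq:tri2}
\end{gather}
The first one comes from a short exact sequence. In particular
$U_{B\cup C}/U_B\cong U_C$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the numbers of elements of $A,B,C$ in $[1,i]$. At the vertex $i$
take the maps
\[
 V_{a+b}\to V_a\oplus V_{a+b+c}\to V_{a+c},\qquad
 v\mapsto(x^{|B|}v,v),\quad (u,v)\mapsto u-x^{|B|}v .
\]
They commute with the arrows and compose to zero. The first is injective. The
second is surjective, because either $c=0$ or $b=|B|$. Comparing dimensions gives
exactness, hence \eqref{eq:tri1}.

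Now put $U=U_{A\cup B\cup C}$. The inclusion complexes $(U_A\to U)$ and
$(U_{A\cup B}\to U)$ in degrees $-1,0$ represent $U_{B\cup C}$ and $U_C$. The
evident short exact sequence of complexes
\[
 0\to(U_A\to U)\to U_A[1]\oplus(U_{A\cup B}\to U)\to U_{A\cup B}[1]\to0
\]
gives \eqref{eq:tri2}.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $I,J\subseteq[1,n]$ be non-empty intervals.
\begin{enumerate}
\item $U_I$ has projective dimension at most one, and
$\End(U_I)\cong K[x]/(x^{|I|})$.
\item If $\min I=\min J$, then $\RHom(U_I,U_J)$ is concentrated in degree $0$.
\item If $I<J$, then $\RHom(U_I,U_J)=0$ and $\Hom(U_J,U_I)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I=[p+1,q]$ we have the resolution $0\to P_p\to P_q\to U_I\to0$. So
$\RHom(U_I,U_J)$ is a complex $U_Je_q\to U_Je_p$ in degrees $0,1$. Its second term
vanishes if $\min I\leq\min J$, and both terms vanish if $I<J$. Thus $\End(U_I)$
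has dimension $|I|$, and it is spanned by the powers of $x$. Finally, if $I<J$,
then $x^{|J|-1}$ maps $U_J$ onto $U_{\{\max J\}}\subseteq U_I$.
\end{proof}

\begin{lemma}\label{lem:twist}
If $i\in A$ or $i+1\notin A$, then $U_A\cdot s_i\cong U_{As_i}$.
\end{lemma}

\begin{proof}
Put $a_j=|A\cap[1,j]|$. By Theorem~\ref{thm:Ge}(3), the object
$U_A\Lotimes_\Lambda\Lambda/I_i$ is computed by
\[
 V_{a_i}\to V_{a_{i-1}}\oplus V_{a_{i+1}}\to V_{a_i},\qquad
 v\mapsto(xv,v),\quad(u,v)\mapsto u-xv .
\]
The first map is injective. The cokernel of the second has dimension $1$ if
$i\in A$ and $i+1\notin A$, and it vanishes otherwise. Under our hypothesis this
dimension equals the Euler characteristic $2a_i-a_{i-1}-a_{i+1}$, so the middle
homology vanishes. Therefore $U_A\cdot s_i$ is the kernel of the surjection
$U_A\to U_A\otimes_\Lambda\Lambda/I_i$, and this kernel is $U_{As_i}$.
\end{proof}

In particular, $P_j\cdot s_i\cong P_j$ for $j\neq i$, and $s_i$ acts on
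$K_0(\Lambda)$ by exchanging $\varepsilon_i$ and $\varepsilon_{i+1}$. Since every
braid fixes $P_n$ and $Xe_n=\RHom(P_n,X)$, we also get
\begin{equation}\label{eq:en}
 (X\cdot g)e_n\cong Xe_n\quad\text{in }\Dcal(K)
 \qquad\text{for all }X\in\Dcal(\Lambda),\ g\in\Bcal_n .
\end{equation}

\section{A poset of braids}

This section is purely combinatorial. For an interval $[b,c]$ put
$\delta_{[b,c]}:=s_{c-1}\cdots s_b$. Then
\begin{equation}\label{eq:delta}
 w_{[b,c]}=\delta_{[b,c]}\,w_{[b+1,c]}=w_{[b,c-1]}\,\delta_{[b,c]} .
\end{equation}
Conjugation by $w_J$ permutes the generators of $\Bcal_J^+$. So the set
$\Ncal_J:=w_J^{-1}\Bcal_J^+=\Bcal_J^+w_J^{-1}$ is stable under multiplication by
$\Bcal_J^+$ on both sides.

We define a quiver $Q$ with vertex set $\Xcal_r$. At each vertex $(k,y)$ there
starts one arrow for each label $j\in[1,r]$. If $[b,c]$ is the block of $k$
containing $j$, this arrow is
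\begin{align*}
 (k,y)&\to(k,\ s_jy) &&\text{if }j<c\quad\text{(a \emph{twist})},\\
 (k,y)&\to(k+\mathbf 1_b,\ \delta_{[b,c]}^{-1}\,y)
 &&\text{if }j=c\quad\text{(a \emph{jump})}.
\end{align*}
Here $\mathbf 1_b$ is the $b$-th unit vector. Jumps increase $k$, and twists
increase the exponent sum of $y$, so $Q$ has no oriented cycles.

\begin{proposition}\label{prop:order}
There is a path from $(k,y)$ to $(l,z)$ in $Q$ if and only if
$(k,y)\preceq(l,z)$. In particular, $\preceq$ is a partial order.
\end{proposition}

\begin{proof}
Right multiplication by a braid is an automorphism of $Q$, so we may assume $y=1$.
For $k\leq l$ put $L_t=\{j\mid l_j=t\}$. This is a final segment of $J_t$, and
$J_{t'}<L_t$ for $t'>t$. Hence braids on $L_t$ commute with $\Ncal_{J_{t'}}$ for
$t'>t$. All products over $t$ below are taken with $t$ decreasing from left to
right.

\smallskip
(1) \emph{Existence of paths.} An element $z\in\Wcal(k,l)$ can be written as
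\[
 z=\prod_t w_{L_t}w_{J_t}^{-1}p_t\qquad\text{with }p_t\in\Bcal_{J_t}^+ .
\]
Put $k^{(t)}_j=\max(k_j,\min(l_j,t))$. Then $k^{(t)}$ is weakly decreasing, and it
equals $k$ for $t\ll0$ and $l$ for $t\gg0$. It takes the value $t$ exactly on
$J_t$, and $k^{(t+1)}$ arises from it by adding $1$ on $J_t\setminus L_t$.

Twists lead from any vertex $(k^{(t)},g)$ to $(k^{(t)},p_tg)$. By
\eqref{eq:delta}, a further $|J_t\setminus L_t|$ jumps lead to
$(k^{(t+1)},w_{L_t}w_{J_t}^{-1}p_tg)$. Concatenating these paths for increasing
$t$ gives a path from $(k,1)$ to $(l,z)$.

\smallskip
(2) \emph{The converse.} Clearly $1\in\Wcal(k,k)$. It remains to consider an arrow
$(l,z)\to(l',z')$ with $z=w_l\prod_t u_t$, where $u_t\in\Ncal_{J_t}$, and to show
$z'\in\Wcal(k,l')$.

For a twist in the block $L_t$ we have $s_jw_l=w_ls_{j'}$ with
$s_{j'}\in\Bcal^+_{L_t}$. This generator commutes with $u_{t'}$ for $t'>t$, and
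$s_{j'}u_t\in\Ncal_{J_t}$.

For a jump in the block $L_t=[b,c]$, let $[a,b]$ be the block of $l'$ containing
$b$. Passing from $l$ to $l'$ changes only $J_{t+1}$, namely from $[p,b-1]$ to
$[p,b]$ for some $p\leq a$. By \eqref{eq:delta},
\[
 z'=\delta_{[b,c]}^{-1}\,w_l\prod_{t'}u_{t'}
   =w_{l'}\,\delta_{[a,b]}^{-1}\prod_{t'}u_{t'} .
\]
The braid $\delta_{[a,b]}$ commutes with $u_{t'}$ for $t'\geq t+2$, because then
$J_{t'}\subseteq[1,a-1]$. Moreover,
\[
 \delta_{[a,b]}^{-1}\,w_{[p,b-1]}^{-1}
 =\delta_{[a,b]}^{-1}\,\delta_{[p,b]}\,w_{[p,b]}^{-1}
 =s_{a-1}\cdots s_p\,w_{[p,b]}^{-1}\in\Ncal_{[p,b]} .
\]
Thus $\delta_{[a,b]}^{-1}u_{t+1}\in\Ncal_{[p,b]}$, as required.
\end{proof}

We record some special cases. For $k=0$ the non-empty $J_t$ are nested, with
$J_0=[1,r]$. Since $\Ncal_J\Ncal_{J'}=w_J^{-1}\Ncal_{J'}$ for $J\subseteq J'$, we
obtain for every $l\geq0$ a braid $g_l$ with
\begin{equation}\label{eq:principal}
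 \Wcal(0,l)=g_l\,\Bcal_r^+,\qquad g_0=1,\qquad g_{(1,\dots,1)}=w_+^{-1}.
\end{equation}

\section{Silting complexes}

We realize all the categories $\Kcal(\Gamma_\mu)$ inside $\Dcal(\Lambda)$. A
composition $\mu$ of $n$ with $r$ parts cuts $[1,n]$ into intervals
$F_1<\dots<F_r$ with $|F_j|=\mu_j$. For $A\subseteq[1,r]$ put
\[
 U^\mu_A:=U_{\bigcup_{j\in A}F_j},\qquad
 P^\mu:=\bigoplus_{j=1}^rU^\mu_{[1,j]},\qquad
 \Ccal_\mu:=\thick(P^\mu).
\]
Then $P^\mu$ is projective with endomorphism algebra $\Gamma_\mu$. We identify
$\Kcal(\Gamma_\mu)$ with $\Ccal_\mu$, and $\Gamma_\mu$ with $P^\mu$.
Lemma~\ref{lem:triangles} applies verbatim to the modules $U_A^\mu$.

For $y\in\Bcal_r$ let $y^\mu\in\Bcal_n$ be the \emph{cable} of $y$, in which the
strand starting at $j$ is replaced by $\mu_j$ parallel strands. We have
$(yz)^\mu=y^\mu z^{\mu y}$. The braid $s_i^\mu$ is positive, and each of its
crossings moves a strand from $F_i$ to the right past a strand from $F_{i+1}$. So
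Lemma~\ref{lem:twist} gives
\begin{equation}\label{eq:cable}
 U_A^\mu\cdot s_i^\mu\cong U^{\mu s_i}_{As_i}
 \qquad\text{if }i\in A\text{ or }i+1\notin A .
\end{equation}
Together with \eqref{eq:tri1} for the sets $[1,i-1]$, $\{i\}$, $\{i+1\}$, this
shows that $P^\mu\cdot s_i^\mu$ generates $\Ccal_{\mu s_i}$. Hence $y^\mu$ induces
an equivalence $\Ccal_\mu\to\Ccal_{\mu y}$ for every $y$.

\medskip

For weakly decreasing $k\in\Z^r$, let $b(j)$ be the first element of the block
containing $j$. We define
\[
 M_k^\mu:=\bigoplus_{j=1}^rU^\mu_{[b(j),j]}[k_j],
 \qquad
 M(k,y):=M_k^\mu\cdot y^\mu\quad\text{with }\mu=\lambda y^{-1}.
\]
The summands of $M(k,y)$ are numbered by $j$.

\begin{lemma}\label{lem:silting}
$M(k,y)$ is a basic silting complex in $\Ccal_\lambda$. It is tilting if and only
if $k$ is constant. Its isomorphism class determines $k$ and the numbering of its
summands.
\end{lemma}

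\begin{proof}
By \eqref{eq:en} and the equivalences above, it suffices to consider $M_k^\mu$.
Its summands are indecomposable by Lemma~\ref{lem:ext}(1), and they generate
$\Ccal_\mu$ by Lemma~\ref{lem:triangles}.

Parts (2) and (3) of Lemma~\ref{lem:ext} exclude maps of positive degree within a
block and from an earlier block to a later one. Maps from a later block to an
earlier one of degree $q>0$ lie in an Ext-group of degree at least $q+1$, which
vanishes by part (1). So $M_k^\mu$ is silting.

If $k$ is constant, then $M_k^\mu$ is a shift of $P^\mu$. Otherwise
Lemma~\ref{lem:ext}(3) provides a non-zero map of negative degree.

Finally, if $X$ is the $j$-th summand, then $Xe_n$ is concentrated in degree
$-k_j$ and has dimension $\mu_{b(j)}+\dots+\mu_j$. These data distinguish the
summands and determine their numbering.
\end{proof}

\begin{proposition}\label{prop:mutation}
If $(k,y)\to(l,z)$ is the arrow of $Q$ with label $j$, then $M(l,z)$ is the left
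mutation of $M(k,y)$ at its $j$-th summand. A twist leaves the other summands in
their positions.
\end{proposition}

\begin{proof}
Let $[b,c]$ be the block of $k$ containing $j$, and put $t=k_j$.

Suppose that $j<c$. Put $\mu=\lambda y^{-1}$ and $\nu=\mu s_j$. After cancelling
$y^\mu$, we must compare $M_k^\mu$ with $M_k^\nu\cdot s_j^\nu$. By
\eqref{eq:cable} they differ only in the $j$-th summand, where $U^\mu_{[b,j]}[t]$
is replaced by $U^\mu_{[b,j-1]\cup\{j+1\}}[t]$. The exchange triangle is the
$t$-th shift of \eqref{eq:tri1} for the sets $[b,j-1]$, $\{j\}$, $\{j+1\}$.

Suppose that $j=c$, so that $y=\delta z$ with $\delta=\delta_{[b,c]}$. Put
$\mu=\lambda z^{-1}$ and $\nu=\lambda y^{-1}$. After cancelling $z^\mu$, we must
compare $M_k^\nu\cdot\delta^\nu$ with $M_l^\mu$. The braid $\delta$ moves the
strand $c$ to the left past the strands $c-1,\dots,b$. Thus \eqref{eq:cable}
applies at every crossing, and the summands of $M_k^\nu\cdot\delta^\nu$ coming
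from the block $[b,c]$ are
\[
 U^\mu_{[b+1,i]}[t]\quad(b<i\leq c)\qquad\text{and}\qquad U^\mu_{[b,c]}[t].
\]
The last one is the $c$-th summand. The other blocks contribute the same summands
as in $M_k^\mu$.

Let $[a,b]$ be the block of $l$ containing $b$. Then $M_l^\mu$ has the same
summands, except that $U^\mu_{[b,c]}[t]$ is replaced by $U^\mu_{[a,b]}[t+1]$. The
exchange triangle is the $t$-th shift of \eqref{eq:tri2} for the sets $[a,b-1]$,
$\{b\}$, $[b+1,c]$.
\end{proof}

\begin{proposition}\label{prop:surjective}
The algebra $\Gamma_\lambda$ is silting-discrete, and every basic silting complex
has the form $M(k,y)$. If $M(k,y)\geq N$ with $N\in\silt\Gamma_\lambda$, then there
is a path in $Q$ from $(k,y)$ to a vertex $(l,z)$ with $M(l,z)\cong N$.
\end{proposition}

\begin{proof}
Let $\mathbb S$ be the set of all $M(k,y)$. It contains all shifts of $P^\lambda$,
and it is closed under irreducible left mutation by
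Proposition~\ref{prop:mutation}. Every indecomposable summand of a member of
$\mathbb S$ has a class of the form $\pm\sum_{a\in A}\varepsilon_a$. Since
$K_0(\Ccal_\lambda)$ embeds in $K_0(\Lambda)$, the members of $\mathbb S$ have
only finitely many classes. By Theorem~\ref{thm:DIJ}, for each $M\in\mathbb S$
only finitely many members of $\mathbb S$ lie between $M$ and $M[1]$.

Let $M\in\mathbb S$ and $M\geq N$. Theorem~\ref{thm:AI}(3) yields a chain
$M=M_0>M_1>\cdots$ of irreducible left mutations with all $M_i\geq N$, which can
be continued until it reaches $N$. All $M_i$ lie in $\mathbb S$.

If $N\geq M[1]$, the chain must stop by the first paragraph, so $N\in\mathbb S$.
Hence Theorem~\ref{thm:AM} applies, and $\Gamma_\lambda$ is silting-discrete. It
follows that the chain stops for every $N$, and it lifts to $Q$ by
Proposition~\ref{prop:mutation}. Finally, every $N$ satisfies
$P^\lambda[-d]\geq N$ for $d\gg0$.
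\end{proof}

We abbreviate $T^\lambda(y):=M(0,y)$. Note that
$T^\lambda(y)\cdot g^\lambda\cong T^{\lambda g}(yg)$. The induction in the next
proof is modelled on \cite[Lemma~6.4]{AM} and on the proof of
\cite[Theorem~8.5]{Ge}.

\begin{proposition}\label{prop:injective}
If $M(k,y)\cong M(l,z)$, then $(k,y)=(l,z)$.
\end{proposition}

\begin{proof}
(1) \emph{Reduction to positive braids.} By Lemma~\ref{lem:silting} we have $k=l$,
and the isomorphism respects the numbering of the summands. Choose a path from
$(k,1)$ to a vertex $(k',h)$ with $k'$ constant. Following its labels from $(k,y)$
and from $(k,z)$ gives $M(k',hy)\cong M(k',hz)$. So we may assume that $k$ is
constant and, after a shift, that $k=0$. Multiplying from the right by a power of
$w_+^2$, we may also assume that $y$ and $z$ are positive.

We now show that $T^\lambda(y)\cong T^\lambda(z)$ implies $y=z$ for all $\lambda$
and all positive $y,z$ with lengths $\ell(y)\leq\ell(z)$. We use induction on
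$\ell(y)$. Put $P=P^\lambda$ and $T=T^\lambda(y)$. A positive braid $g\neq1$
satisfies $P>T^\lambda(g)$, which settles the case $y=1$. Otherwise write
$y=y's_i$ and $z=z's_j$ with $y',z'$ positive. Let $v$ be $s_i$, $s_is_j$ or
$s_is_js_i$ according as $i=j$, $|i-j|>1$ or $|i-j|=1$.

\smallskip
(2) \emph{We have $T^\lambda(v)\geq T$.} Let $W$ be the sum of the summands of $P$
other than the $i$-th and the $j$-th. Then $W\in\add T^\lambda(v)$. Also
$T^\lambda(v)\geq P[1]$, by \eqref{eq:principal} and
Propositions~\ref{prop:order} and~\ref{prop:mutation}.

The left mutations $T^\lambda(s_i)$ and $T^\lambda(s_j)$ of $P$ are both
$\geq T$. By Lemma~\ref{lem:top}, the projective cover of $\Hom(P,T)$ is therefore
induced by a map $W'\to T$ with $W'\in\add(W)$. The cone $Z$ of this map satisfies
$P[1]\geq Z$, so $T^\lambda(v)\geq Z$. Since also $T^\lambda(v)\geq W'$, the claim
follows.

\smallskip
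(3) \emph{Conclusion.} By Proposition~\ref{prop:surjective} there is a path from
$(0,v)$ to a vertex representing $T$. By Lemma~\ref{lem:silting} this vertex has
the form $(0,u)$. So the path consists of twists and $u\in\Bcal_r^+v$. In
particular, $us_i^{-1}$ and $us_j^{-1}$ are positive.

Now $T^{\lambda s_i}(y')\cong T^{\lambda s_i}(us_i^{-1})$, and induction gives
$u=y$. Then $\ell(us_j^{-1})<\ell(y)$, so induction also applies to
$T^{\lambda s_j}(us_j^{-1})\cong T^{\lambda s_j}(z')$ and gives $u=z$.
\end{proof}

Propositions~\ref{prop:order}, \ref{prop:mutation}, \ref{prop:surjective}
and~\ref{prop:injective} together prove the main result.

\begin{theorem}\label{thm:main}
The algebra $\Gamma_\lambda$ is silting-discrete. The map $(k,y)\mapsto M(k,y)$ is
a poset isomorphism $(\Xcal_r,\preceq)\to(\silt\Gamma_\lambda)^{\op}$, and it
identifies $Q$ with the Hasse diagram of $\silt\Gamma_\lambda$.
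\end{theorem}

\begin{corollary}\label{cor:tilting}
The map $(t,y)\mapsto T^\lambda(y)[t]$ is a bijection from $\Z\times\Bcal_r$ to
the set of basic tilting complexes for $\Gamma_\lambda$. An algebra is derived
equivalent to $\Gamma_\lambda$ if and only if it is Morita equivalent to
$\Gamma_\mu$ for a rearrangement $\mu$ of $\lambda$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:silting}, the isomorphism
$\End(T^\lambda(y))\cong\Gamma_{\lambda y^{-1}}$ and Rickard's theorem \cite{Ri}.
\end{proof}

Among centralizer algebras, the second statement is due to Li and Xi \cite{LX}.
The corollary shows that no other algebras occur.

\begin{corollary}
The bounded t-structures on $\Dcal(\Gamma_\lambda)$ are in bijection with
$\Xcal_r$, and the space of Bridgeland stability conditions on
$\Dcal(\Gamma_\lambda)$ is contractible.
\end{corollary}

\begin{proof}
Over a silting-discrete algebra, the bounded t-structures correspond bijectively
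to the basic silting complexes, and the stability space is contractible
\cite{AMY,PSZ}.
\end{proof}

\section{Tilting modules}

In this section we write $T(y)=T^\lambda(y)$. By Theorem~\ref{thm:main} and
\eqref{eq:principal}, $T(y)\geq T(z)$ holds if and only if $y\leq_L z$.

\begin{theorem}\label{thm:modules}
The map $y\mapsto T(y)$ is a poset isomorphism
$[1,w_+^2]_L\to(\tilt\Gamma_\lambda)^{\op}$.
\end{theorem}

\begin{proof}
Put $P=P^\lambda$, and let $\nu$ be the Nakayama functor of $\Lambda$.
Theorem~\ref{thm:Ge}(2) shows that the full twist of $\Bcal_n$ sends each $P_m$ to
an indecomposable injective module. This module is $\nu P_m$, since its
endomorphism algebra has dimension $m$.

The full twist of $\Bcal_n$ is the product of the full twists on the intervals
$F_j$ and the cable $(w_+^2)^\lambda$ of the full twist of $\Bcal_r$. The former
fix the summands of $P$ by Lemma~\ref{lem:twist}. Hence $\nu P\cong T(w_+^2)$.

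A tilting complex $T=T(y)[t]$ is a $\Gamma_\lambda$-module if and only if
$\Hom(P,T[q])=0$ for all $q\neq0$. As $P_n$ is a summand of $P$, this forces $t=0$
by \eqref{eq:en}. The vanishing for $q>0$ means $T(1)\geq T(y)$. Because
$\Hom(P,T[q])\cong D\Hom(T,\nu P[-q])$, the vanishing for $q<0$ means
$T(y)\geq T(w_+^2)$.
\end{proof}

Next we count the summands of tilting modules. Fix $i\in[1,r]$, and let $H_i$ be
the monoid generated by the $s_j$ with $j\neq i$. It is closed under divisors and
least common multiples. So every positive braid $y$ has a greatest left divisor
$h$ in $H_i$. It follows that $y$ factors uniquely as $y=h\,y^{(i)}$ with
$h\in H_i$ and $y^{(i)}$ a positive braid not left divisible by any $s_j$ with
$j\neq i$.

The following lemma extends \cite[Theorem~8.10]{Ge}.

\begin{lemma}\label{lem:summands}
Let $y,z\in\Bcal_r^+$. The $i$-th summand of $T(y)$ is isomorphic to the $i'$-th
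summand of $T(z)$ if and only if $i=i'$ and $y^{(i)}=z^{(i)}$.
\end{lemma}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:mutation}. Conversely, let
$X$ be the common summand and write $T(y)=X\oplus Y_0$. Let $Y_{d+1}$ be the cone
of a minimal left $\add(X)$-approximation of $Y_d$. Then $N=X\oplus Y_d$ is basic
silting and lies in $\susp(X\oplus Y_0[d])$. For $d\gg0$ we therefore have
$T(y)\geq N$ and $T(z)\geq N$.

Write $N=M(l,u)$. By Theorem~\ref{thm:main} and \eqref{eq:principal}, both $y$ and
$z$ are $\leq_L g_l^{-1}u$. The same then holds for their join $v$ with respect to
$\leq_L$, so $T(v)\geq N\geq X$.

For $y\leq_L v'\leq_L v$ we obtain $T(v')\geq X$, and $X\geq T(v')$ holds because
$X\in\add T(y)$. Hence $X\in\add T(v')$ by Theorem~\ref{thm:AI}(1). So a path of
twists from $y$ to $v$ never mutates $X$. This means that $v\in H_iy$ and that $X$
is the $i$-th summand of $T(v)$. The same argument applies to $z$, which gives
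$i=i'$ and $y^{(i)}=v^{(i)}=z^{(i)}$.
\end{proof}

Let $p_{r,i}$ be the number of isomorphism classes of $i$-th summands of basic
tilting modules for $\Gamma_\lambda$. Let $E(m,d)$ be the number of permutations
of $m$ letters with $d$ descents.

\begin{theorem}\label{thm:count}
For $1\leq i\leq r$ we have
\[
 p_{r,i}=\sum_{m=1}^r\binom rm E(m,i-1).
\]
Up to isomorphism, the tilting modules for $\Gamma_\lambda$ have
$\sum_{m=1}^r r!/(r-m)!$ indecomposable summands in total.
\end{theorem}

\begin{proof}
For a positive braid $y$, let $L(y)$ and $R(y)$ be the sets of those $j$ for which
$s_j$ is a left, respectively right, divisor of $y$. The interval $[1,w_+^2]_L$ is
closed under right divisors. So by Lemma~\ref{lem:summands}, $p_{r,i}$ counts its
elements $y$ with $L(y)\subseteq\{i\}$.

By the left-greedy normal form \cite{EM}, the elements of the interval are
uniquely the products $uv$ of permutation braids with $L(v)\subseteq R(u)$, and
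then $L(uv)=L(u)$. The permutation braids $u$ with $L(u)\subseteq\{i\}$ correspond
bijectively to the $i$-element sets $A=[1,i]u$, and
$R(u)=\{j\mid j\notin A,\ j+1\in A\}$.

Encode $A$ as a binary word of length $r$, and cut this word in the middle of each
occurrence of $01$. The pieces have the form $1^a0^b$. The number of possible $v$
is $r!$ divided by the product of the factorials of the lengths of the pieces.

Give the piece $1^a0^b$ the weight $t^aq^{a+b}/(a+b)!$. The pieces with $a,b\geq1$
have total weight $1-\gamma$, where
\[
 \gamma=\frac{e^{tq}-te^q}{1-t}.
\]
Words without a cut, including the empty word, have total weight
$e^q+e^{tq}-\gamma$. Every other word consists of a first piece with $b\geq1$, any
number of pieces with $a,b\geq1$, and a last piece with $a\geq1$. Setting
$p_{r,0}=1$, we obtain
\begin{align*}
 \sum_{r\geq i\geq0}p_{r,i}\,t^i\frac{q^r}{r!}
 &=e^q+e^{tq}-\gamma+\frac{(e^q-\gamma)(e^{tq}-\gamma)}{\gamma}\\
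 &=\frac{e^{(1+t)q}}{\gamma}
 =e^q\cdot\frac{1-t}{1-te^{(1-t)q}} .
\end{align*}
By Euler's formula, the last fraction equals
$1+\sum_{m\geq1}\sum_{d}E(m,d)\,t^{d+1}q^m/m!$. Comparing coefficients gives the
first claim. The second follows by summing over $i$ and using
Lemma~\ref{lem:summands}.
\end{proof}

For $r=5$, for instance, the values are $31,131,131,31,1$, in agreement with the
table in \cite[Remark~8.12]{Ge}.

\section{Exceptional sequences}

We return to $\Lambda=\Lambda_n$, for which $\Kcal(\Lambda)=\Dcal(\Lambda)$, and
write $M_k$ for $M_k^{(1,\dots,1)}$. An \emph{exceptional sequence}
$(E_1,\dots,E_m)$ in $\Dcal(\Lambda)$ satisfies $\RHom(E_i,E_i)=K$ and
$\RHom(E_j,E_i)=0$ for $i<j$. It is \emph{full} if it generates $\Dcal(\Lambda)$.
By Lemma~\ref{lem:ext},
\[
 \Ecal:=(U_{\{n\}},\dots,U_{\{1\}})
\]
is a full exceptional sequence.

The next lemma uses a minimality argument of the kind found in \cite{AM,PSZ}.

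\begin{lemma}\label{lem:aisle}
For every $X\in\Dcal(\Lambda)$ there is a silting complex $N$ with
$\susp(\Lambda\oplus X)=\susp(N)$.
\end{lemma}

\begin{proof}
Put $G=\Lambda\oplus X$ and choose $d$ with $\Lambda[-d]\geq G$. The silting
complexes $N$ with $\Lambda[-d]\geq N\geq G$ lie between $\Lambda[-d]$ and
$\Lambda$, so there are only finitely many. Let $N$ be a minimal one. Then
$\susp(G)\subseteq\Ucal:=\susp(N)$. By minimality and Lemma~\ref{lem:top}, every
simple $\End(N)$-module is a quotient of $\Hom(N,G)$.

The subcategory $\Ucal$ is the aisle of a bounded t-structure whose heart is
equivalent to $\operatorname{mod}\End(N)$ via $\Hom(N,-)$; see \cite[\S~5]{KY}. So
each simple object $S$ of the heart admits a map $G\to S$ that is surjective on
zeroth cohomology. The cone of this map lies in $\Ucal[1]$. Hence $\Ucal$ is
contained in the extension closure of $\susp(G)\cup\Ucal[1]$.

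By iteration, $\Ucal$ is contained in the extension closure of
$\susp(G)\cup\Ucal[m]$ for every $m\geq1$. For $m\gg0$ we have
$\Ucal[m]\subseteq\susp(\Lambda)\subseteq\susp(G)$.
\end{proof}

\begin{theorem}\label{thm:admissible}
Let $\Acal\subseteq\Dcal(\Lambda)$ be a thick subcategory whose inclusion has a
left adjoint. Then
\[
 \Acal=\thick(U_{\{1\}}\oplus\dots\oplus U_{\{m\}})\cdot g
\]
for some $0\leq m\leq n$ and $g\in\Bcal_n$. In particular, $\Acal$ is generated by
an exceptional sequence and is equivalent to $\Dcal(\Lambda_m)$.
\end{theorem}

\begin{proof}
Let $\pi\colon\Dcal(\Lambda)\to\Acal$ be the left adjoint. By
Lemma~\ref{lem:aisle} we have $\susp(\Lambda\oplus\pi\Lambda)=\susp(N)$ for a
silting complex $N$. This subcategory is stable under $\pi$, so $N\geq\pi N$. By
adjunction $\pi N$ is presilting, and it generates $\Acal$.

By Theorems~\ref{thm:AM} and~\ref{thm:main}, after applying a braid we may assume
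that $\Acal$ is generated by some of the summands of some $M_k$. Within each block
we pass to the quotients of consecutive chosen summands, using
Lemma~\ref{lem:triangles}. Then $\Acal$ is generated by modules
$U_{A_1},\dots,U_{A_m}$ for non-empty intervals $A_1<\dots<A_m$. Their classes
form a basis of $K_0(\Acal)$ by Theorem~\ref{thm:AI}(1). By Lemma~\ref{lem:ext},
the Euler form on $K_0(\Acal)$ has determinant $|A_1|\cdots|A_m|$.

On the other hand, $K_0(\Lambda)=K_0(\Acal)\oplus K_0({}^\perp\Acal)$. The Euler
form of $\Lambda$ is block triangular for this decomposition, and it is unimodular
because $\Ecal$ is a full exceptional sequence. So each $A_j$ is a singleton
$\{a_j\}$.

Let $g$ be the permutation braid that sends $j$ to $a_j$ for $j\leq m$ and
preserves the order of the remaining strands. None of its crossings moves one of
the first $m$ strands to the left. So Lemma~\ref{lem:twist} gives
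$U_{\{j\}}\cdot g\cong U_{\{a_j\}}$ for $j\leq m$. Finally,
$U_{\{1\}},\dots,U_{\{m\}}$ generate
$\thick(P_1\oplus\dots\oplus P_m)\simeq\Dcal(\Lambda_m)$.
\end{proof}

\begin{theorem}\label{thm:exceptional}
Every exceptional sequence in $\Dcal(\Lambda)$ extends to a full one. Up to shifts
of its members, every full exceptional sequence equals $\Ecal\cdot g$ for a unique
$g\in\Bcal_n$. The action of $\Bcal_n$ by mutation on these classes of sequences
is simply transitive.
\end{theorem}

\begin{proof}
The right orthogonal of an exceptional sequence satisfies the hypothesis of
Theorem~\ref{thm:admissible}. This proves the first claim.

Let $(E_1,\dots,E_n)$ be full. For $d_1\ll\dots\ll d_n$ the sum
$\bigoplus_jE_j[d_j]$ is silting, so it has the form $M_k\cdot g$. Its summands
have one-dimensional endomorphism algebras. By Lemma~\ref{lem:ext}(1), all blocks
of $k$ are therefore singletons. So the $E_j$ are shifts of the objects
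$U_{\{i\}}\cdot g$, and Lemma~\ref{lem:ext}(3) forces their order.

If a braid $g$ fixes $\Ecal$ up to shifts, these shifts vanish by \eqref{eq:en}.
Then $g$ fixes $M_k$ for strictly decreasing $k$, and $g=1$ by
Proposition~\ref{prop:injective}. This gives uniqueness.

By Lemma~\ref{lem:twist}, $\Ecal\cdot s_i$ arises from $\Ecal$ by replacing the
pair $(U_{\{i+1\}},U_{\{i\}})$ with $(U_{\{i+1\}}\cdot s_i,\,U_{\{i+1\}})$. A member
of a full exceptional sequence is determined up to shift by the others. So
$\Ecal\cdot s_i$ is the left mutation of $\Ecal$ at this pair, up to shift
(compare \cite{HP} and \cite[Remark~9.1]{Ge}). Mutation commutes with
autoequivalences, so the corresponding left mutation of $\Ecal\cdot g$ is
$\Ecal\cdot s_ig$. The last claim follows.
\end{proof}

\begin{thebibliography}{BHRR}

\bibitem[AMY]{AMY} T.~Adachi, Y.~Mizuno, D.~Yang,
\emph{Discreteness of silting objects and t-structures in triangulated
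categories}, arXiv:1708.08168.

\bibitem[AI]{AI} T.~Aihara, O.~Iyama,
\emph{Silting mutation in triangulated categories},
J. London Math. Soc. 85 (2012), 633--668.

\bibitem[AM]{AM} T.~Aihara, Y.~Mizuno,
\emph{Classifying tilting complexes over preprojective algebras of Dynkin type},
Algebra Number Theory 11 (2017), 1287--1315.

\bibitem[BHRR]{BHRR} T.~Br\"ustle, L.~Hille, C.~M.~Ringel, G.~R\"ohrle,
\emph{The $\Delta$-filtered modules without self-extensions for the Auslander
algebra of $k[T]/\langle T^n\rangle$},
Algebr. Represent. Theory 2 (1999), 295--312.

\bibitem[CHS]{CHS} W.~Chang, F.~Haiden, S.~Schroll,
\emph{Braid group actions on branched coverings and full exceptional sequences},
arXiv:2301.04398.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso,
\emph{$\tau$-tilting finite algebras, bricks and $g$-vectors}, arXiv:1503.00285.

\bibitem[EM]{EM} E.~A.~Elrifai, H.~R.~Morton,
\emph{Algorithms for positive braids},
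Quart. J. Math. Oxford 45 (1994), 479--497.

\bibitem[Ge]{Ge} J.~Geuenich,
\emph{Tilting modules for the Auslander algebra of $K[x]/(x^n)$},
arXiv:1803.10707. Numbering refers to the version of March 2018.

\bibitem[HP]{HP} L.~Hille, D.~Ploog,
\emph{Exceptional sequences and spherical modules for the Auslander algebra of
$k[x]/(x^t)$}, arXiv:1709.03618.

\bibitem[HLZ]{HLZ} J.~Hu, Y.-Z.~Liu, T.~Zhao,
\emph{Support $\tau$-tilting posets and Hochschild reconstruction for matrix
centralizer algebras}, arXiv:2608.15460.

\bibitem[HMZZ]{HMZZ} J.~Hu, X.~Ma, J.~Zhang, T.~Zhao,
\emph{Tilting realizations of derived-equivalent centralizer matrix algebras},
arXiv:2608.21922.

\bibitem[IZ]{IZ} O.~Iyama, X.~Zhang,
\emph{Classifying $\tau$-tilting modules over the Auslander algebra of
$K[x]/(x^n)$}, J. Math. Soc. Japan 72 (2020), 731--764.

\bibitem[Ka]{Ka} M.~Kalck,
\emph{A finite dimensional algebra with a phantom (a corollary of an example by
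J.~Krah)}, arXiv:2304.08417.

\bibitem[KT]{KT} C.~Kassel, V.~Turaev,
\emph{Braid groups}, Graduate Texts in Mathematics 247, Springer, 2008.

\bibitem[KY]{KY} S.~Koenig, D.~Yang,
\emph{Silting objects, simple-minded collections, t-structures and
co-t-structures for finite-dimensional algebras},
Doc. Math. 19 (2014), 403--438.

\bibitem[LX]{LX} X.~Li, C.~Xi,
\emph{Derived and stable equivalences of centralizer matrix algebras}, preprint.
The criterion is restated in \cite[\S~2]{HMZZ}.

\bibitem[PSZ]{PSZ} D.~Pauksztello, M.~Saor\'in, A.~Zvonareva,
\emph{Contractibility of the stability manifold for silting-discrete algebras},
arXiv:1705.10604.

\bibitem[Ri]{Ri} J.~Rickard,
\emph{Morita theory for derived categories},
J. London Math. Soc. 39 (1989), 436--456.

\bibitem[Sa]{Sa} J.~Sauter,
\emph{On the tilting complexes for the Auslander algebra of the truncated
polynomial ring}, arXiv:1907.04949.

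\end{thebibliography}

\end{document}
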